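\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[square,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathsf{g}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Act}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Variational junction conditions for general relativistic continua\\
\medskip
\Large Unmatched metrics and interfaces of arbitrary causal character}
\author{Claude}
\date{Autonomous unpublished manuscript}
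\maketitle

\begin{abstract}
We construct an action for a self-gravitating continuum in which the interior and exterior metrics are two unrelated Lorentzian metrics. The action is local, covariant and purely metric, with no Lagrange multiplier or background field. The boundary of the continuum may be timelike, spacelike, null or of changing type, may have corners, and may carry matter. We determine all critical points. They satisfy the Einstein equations, the equations of motion of the continuum, and both junction conditions, including the first one, which is usually imposed on the trial metrics. Conversely, every solution with a smooth interface is critical after a change of exterior coordinates. We then ask whether this change of coordinates can be avoided. For nondegenerate interfaces it can. In spacetime dimension at least four, we prove that it cannot for any covariant metric interface Lagrangian of finite order that is smooth at null points.
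\end{abstract}

\tableofcontents

\section{Introduction}

A model of a star or of a thin shell consists of two spacetimes joined along a hypersurface. The joining is governed by the two conditions of \cite{Da1927} and \cite{Is1966}. The first requires the induced metrics to agree. The second relates the jump of the extrinsic curvature to the matter carried by the hypersurface.

The main theorem of \cite[\S5.2]{GB2022} derives the second condition, together with the Einstein equations and the motion of the continuum, from a Hamilton principle with Gibbons-Hawking-York (GHY) terms. It imposes the first condition on all trial metrics. It also excludes null boundaries and contributions from corners, has no surface matter, and assumes a materially covariant Lagrangian.

\paragraph{Goal of the paper.} Our purpose is to remove these hypotheses. Ideally, the principle would have the following three properties.
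\begin{itemize}
\item[\bf (A)] The two metrics are varied freely and independently, no auxiliary field is used, and all critical points satisfy both junction conditions.
\item[\bf (B)] The interface may have any causal character.
\item[\bf (C)] Every solution of the junction problem is critical, in whatever coordinates the exterior is written.
\end{itemize}
Theorem \ref{main} gives an explicit action with properties {\bf (A)} and {\bf (B)} and describes its critical points exactly. It is defined for all pairs of Lorentzian metrics, and it allows corners, surface matter, and any spacetime covariant material. For smooth interfaces it yields all solutions up to a change of exterior coordinates. Proposition \ref{rough} treats bodies that are only of finite perimeter.

For nondegenerate interfaces, a simple modification of the GHY terms gives {\bf (A)} and {\bf (C)} (Proposition \ref{nondeg}). Our second main result, Theorem \ref{nogo}, shows that in dimension at least four no local covariant action has all three properties. It also shows that no such action can force all components of the metric to be continuous on a null interface. Thus neither of the two qualifications in our result, the change of coordinates and the residual jump on null pieces, can be dropped.

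\paragraph{Variational principles for junction conditions.} The junction conditions were extended to null hypersurfaces by \cite{BaIs1991} and to general hypersurfaces by \cite{MaSe1993} and \cite{MaSeVe2007}. Variational derivations were given by \cite{HaKi1998} for timelike shells and by \cite{JeKiCz2002} for null shells. \cite{Ra2022} treats smooth shells of any causal character, using in particular the boundary term of \cite{PaChPa2016}. These works, like the electromagnetic extension in \cite{GB2025}, assume the first condition. \cite{Mu2002} obtains it for nondegenerate hypersurfaces from a Lagrange multiplier, and his action is invariant under separate coordinate changes on the two sides. Theorem \ref{nogo} shows that a purely metric action with this double covariance cannot be continued to null points.

The mechanism closest to ours appears in the first order formalism, where \cite{GrWi2004} observed that the continuity condition arises from varying an independent connection. With the metric as the only gravitational field, the connection is not free, and a new difficulty appears on null hypersurfaces, which can carry discontinuous waves (see \cite{WaWi2004} and \S\ref{examples}). We exclude these by a nonlinear term. The rest of our interface term is a symmetrized form of the vector density of \cite{Ka1985}. The idea of enforcing a constraint through boundary terms, without a multiplier, goes back to \cite{Ni1971}. The opposite aim, of giving a meaning to genuinely discontinuous metrics, is pursued in \cite{SiCaGa2026}.

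\section{Geometric setting and junction conditions}

In this section we describe the configurations and state the junction conditions in a form that does not depend on the causal character.

\paragraph{World-tube and metrics.} Let $\M$ be a manifold of dimension $n+1\geq 3$. A \textit{world-tube} is a proper embedding $\Phi:\D\to\M$ of an $(n+1)$-dimensional domain with piecewise smooth boundary. We write $\N^-=\Phi(\D)$, we denote by $\N^+$ the closure of its complement, and we call $\Sigma=\partial\N^-$ the \textit{interface}.

By piecewise smooth we mean that $\Sigma$ is Lipschitz and is a locally finite union of smooth hypersurfaces with corners, the \textit{faces}, which meet only along their boundaries. Each boundary point of a face, called an \textit{edge point}, is required to lie on two faces with different tangent spaces. The other points are called \textit{regular}.

A \textit{configuration} is a triple $(\Phi,\g^-,\g^+)$, where $\g^\pm$ is a smooth Lorentzian metric on a neighborhood of $\N^\pm$. No relation between $\g^-$ and $\g^+$ is assumed. We write $h^\pm$ for the forms induced on the faces, $[Q]=Q^+-Q^-$ for a jump, and $\bar Q=\frac12(Q^++Q^-)$ for a mean. All variations have compact support, and those of the world-tube have the form $\varphi_\varepsilon\circ\Phi$ with $\varphi_\varepsilon\in\operatorname{Diff}(\M)$. The case $\D=[a,b]\times\mathcal B$ with fixed ends is obtained by deleting the two ends from $\D$ and their images from $\M$.

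\paragraph{Notation.} A chart $(u,y^1,\dots,y^n)$ is \textit{adapted} to a face if the face lies in $\{u=0\}$ and $u$ increases towards $\N^+$. We put $\nu=du$ and identify densities with their components. A colon denotes full contraction, and $v\odot w=v\otimes w+w\otimes v$. For a metric $\g$ with Christoffel symbols $\Gamma^\lambda_{\alpha\beta}$, we define
\[
\rho=\sqrt{|\det\g|},\qquad \fg=\rho\,\g^{-1},\qquad \fn=\fg\nu,\qquad e=\fg(\nu,\nu),\qquad a=\Gamma^u-\tfrac12\,\nu\odot d\log\rho,
\]
where $\Gamma^u=-\nabla\nu$. The null points of $\Sigma$ are those where $e=0$. The Palatini identity is
\begin{equation}\label{palatini}
\delta(\rho R)=-\rho\,Ein:\delta\g+\partial_\lambda\big(\fg^{\alpha\beta}\delta\Gamma^\lambda_{\alpha\beta}-\fg^{\lambda\alpha}\delta\Gamma^\beta_{\alpha\beta}\big),
\end{equation}
and the vector density in the last term has flux $\fg:\delta a$ through $\Sigma$. If $\g$ is changed by $u\,s+O(u^2)$, then on $\Sigma$ the quantities $\Gamma^u$ and $a$ change respectively by
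\begin{equation}\label{symbol}
\tfrac12\big(\nu\odot s\nu^\sharp-|\nu|^2s\big)\qquad\text{and}\qquad
\tau(s)=\tfrac12\big(\nu\odot s\nu^\sharp-|\nu|^2s-(\tr s)\,\nu\otimes\nu\big).
\end{equation}
Here $|\nu|^2=\g^{-1}(\nu,\nu)$ may have any sign.

\paragraph{Matter.} A spacetime covariant Lagrangian density depends on the world-tube and the metric only through $\Phi^*\g$, see \cite[\S3.2]{GB2022}. We therefore take
\[
\Act_{\rm mat}=\int_\D\mathcal L(X,\Phi^*\g^-)+\int_{\partial\D}\mathcal L_\partial(X,\Phi^*\bar h),
\]
where $\mathcal L$ and, on each face, $\mathcal L_\partial$ are smooth functions of the point $X$ and of a symmetric form in an open set. The dependence on $X$ accounts for all reference tensor fields, so the material may be anisotropic and inhomogeneous. The bulk and surface stress-energy-momentum densities $\fT$ and $\fS$ are defined, at fixed $\Phi$, by
\[
2\,\delta\Act_{\rm mat}=\int_{\N^-}\fT:\delta\g^-+\int_\Sigma\fS:\delta\bar h .
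\]

\paragraph{Junction conditions.} The metrics are \textit{matched} near a regular point if there is a local diffeomorphism $\psi$, fixing $\Sigma$ pointwise and preserving its two sides, such that $\tilde\g=\psi_*\g^+$ equals $\g^-$ on $\Sigma$. This is the \textit{first junction condition}. For nondegenerate $\Sigma$ it means $[h]=0$. At null points it also includes the orientation condition of \cite{MaSeVe2007}.

For matched metrics we write $\tilde\g-\g^-=u\gamma+O(u^2)$ and $\tau=\tau(\gamma)$. This is the singular part of the Ricci tensor of the glued metric, see \cite{MaSe1993}. The \textit{second junction condition} is the Lanczos equation
\begin{equation}\label{lanczos}
\rho\big(\tau^\sharp-\tfrac12(\tr\tau)\,\g^{-1}\big)=\chi\,\fS,
\end{equation}
with $\chi=8\pi Gc^{-4}$ and $\g=\g^-$. Equivalently, $\delta\fg:\tau+\chi\,\fS:\delta\g=0$ for all $\delta\g$.

The tensor $\tau$ does not depend on $\psi$. Indeed, a linear isometry that fixes a hyperplane pointwise and preserves its sides is the identity, so the derivative of $\psi$ along $\Sigma$ is unique. A different choice of $\psi$ therefore changes $\gamma$ by a term $\nu\odot\omega$, and $\tau(\nu\odot\omega)=0$.

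Suppose that $\Sigma$ is nondegenerate. Let $K$ be its extrinsic curvature for the unit normal pointing into $\N^+$, let $\epsilon=\pm1$ be the square of this normal, and put $k=\tr_hK$ and $\pi^{ab}=\epsilon(K^{ab}-kh^{ab})\mu(h)$. Then \eqref{lanczos} reads $[\pi]=-\chi\fS$, which is $[K]=0$ when $\fS=0$. We shall also use the classical formula behind the GHY term, see \cite[\S5.1]{GB2022}:
\begin{equation}\label{GHY}
\fg:\delta a=-2\epsilon\,\delta\big(k\mu(h)\big)-\pi:\delta h+\text{a divergence on }\Sigma.
\end{equation}

\paragraph{Null shears.} At a point of $\Sigma$, we call $\g^+$ a \textit{null shear} of $\g^-$ if $\nu$ is null for $\g^-$ and
\begin{equation}\label{shear}
\g^+=(1+\xi\otimes\nu)^*\g^-=\g^-+\nu\odot\xi^\flat+|\xi|^2\,\nu\otimes\nu,\qquad \nu(\xi)=0.
\end{equation}
Equivalently, $\nu$ is null and $[\g]=\nu\odot\omega$ with $\omega(\nu^\sharp)=0$. The two descriptions are related by
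\begin{equation}\label{xi}
\xi=\omega^\sharp-\tfrac12|\omega|^2\nu^\sharp .
\end{equation}
Such a jump is a coordinate effect, produced by $\psi(u,y)=(u,y+u\,\xi(y))$.

\section{Variational formulation for unmatched metrics}

We now define the action and compute its first variation. The main theorem then rests on two lemmas, one identifying the possible jumps of the metric and one evaluating the variation in their presence.

\subsection{The action functional and its first variation}

Where both metrics are defined, consider the function
\[
f=\tr(L+L^{-1})-2(n+1),\qquad L=(\g^-)^{-1}\g^+,
\]
and the vector density
\begin{equation}\label{B}
B^\lambda=\bar\fg^{\alpha\beta}[\Gamma^\lambda_{\alpha\beta}]-\bar\fg^{\lambda\alpha}[\Gamma^\beta_{\alpha\beta}]+f^2\,\fg_-^{\alpha\beta}[\Gamma^\lambda_{\alpha\beta}].
\end{equation}
It is covariant because $[\Gamma]$ is a tensor. The action is
\begin{equation}\label{action}
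\Act=\Act_{\rm mat}+\frac1{2\chi}\left(\int_{\N^-}R(\g^-)\mu(\g^-)+\int_{\N^+}R(\g^+)\mu(\g^+)+\int_\Sigma B^\lambda\nu_\lambda\right).
\end{equation}
There are no corner terms. If $\g^+=\g^-$ on a nondegenerate face, then $B^\lambda\nu_\lambda=\fg:\tau=-2\epsilon[k]\mu(h)$, which gives the two GHY terms.

In an adapted chart, $B^\lambda\nu_\lambda=B_0+f^2\,\fg_-:[\Gamma^u]$ with $B_0=\bar\fg:[a]$. At fixed $\Phi$, identity \eqref{palatini} gives
\begin{equation}\label{variation}
\begin{aligned}
2\chi\,\delta\Act={}&\int_{\N^-}\big(\chi\fT-Ein(\g^-)\mu(\g^-)\big):\delta\g^--\int_{\N^+}Ein(\g^+)\mu(\g^+):\delta\g^+\\
&+\int_\Sigma\big(\Theta+\chi\,\fS:\delta\bar h\big),
\end{aligned}
\end{equation}
where
\begin{equation}\label{Theta}
\Theta=\fg_-:\delta a_--\fg_+:\delta a_++\delta(B^\lambda\nu_\lambda)
=\delta\bar\fg:[a]-[\fg]:\delta\bar a+\delta\big(f^2\,\fg_-:[\Gamma^u]\big).
\end{equation}
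Take $\delta\g^\pm=u\,s^\pm$ and put $m=[\fg]$. By \eqref{symbol}, $\Theta$ vanishes at a point for all $s^\pm$ if and only if, for both signs,
\begin{equation}\label{alg}
m\nu\odot\fn_\pm-e_\pm m-m(\nu,\nu)\,\fg_\pm=\pm2f^2\big(\fn_-\odot\fn_\pm-e_\pm\,\fg_-\big).
\end{equation}

\begin{lemma}\label{lemma_alg}
Let $\g^\pm$ be Lorentzian forms on a vector space of dimension $n+1\geq3$, and let $\nu\neq0$ be a covector satisfying \eqref{alg}. Then either $\g^+=\g^-$, or $\g^+$ is a null shear of $\g^-$. If $\g^+\neq\g^-$, the hyperplane $\ker\nu$ is determined by the pair.
\end{lemma}

\begin{proof}
Put $w=m\nu=[\fn]$, so that $\nu(w)=m(\nu,\nu)=[e]$.

(1) \textit{We have $f=0$.} On contraction with $\nu$, the left side of \eqref{alg} vanishes and the right side becomes $\pm2f^2e_-\fn_\pm$. Suppose that $f\neq0$. Then $e_-=0$, and the equation with the lower sign reads
\[
(w+2f^2\fn_-)\odot\fn_-=\nu(w)\,\fg_- .
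\]
The left side has rank at most two, so both sides vanish. Hence $w=-2f^2\fn_-$ and $e_+=0$. The equation with the upper sign now reads $(w-2f^2\fn_-)\odot\fn_+=0$. Thus $w=2f^2\fn_-$, a contradiction.

(2) \textit{We have $w=0$ and $e_\pm m=0$.} Subtracting the two equations gives $w\otimes w=\nu(w)\,m$. If $\nu(w)\neq0$, then $m$ is a multiple of $w\otimes w$, and \eqref{alg} shows that $\fg_-$ has rank at most two. So $\nu(w)=0$. It follows that $w=0$, and then $e_\pm m=0$ by \eqref{alg}.

(3) \textit{Conclusion.} If $m=0$, then $\g^+=\g^-$, because $|\det\fg|=\rho^{n-1}$. Otherwise $\nu$ is null for both metrics and $\fn_+=\fn_-=:\fn$. In this case
\[
L\fn=\frac{\rho_+}{\rho_-}\,\fn,\qquad \nu\circ L=\frac{\rho_+}{\rho_-}\,\nu .
\]
On $\ker\nu/\mathbb R\fn$ both metrics induce positive definite forms, and $L$ induces the endomorphism relating them. This endomorphism is diagonalizable with positive eigenvalues. All eigenvalues $\lambda_i$ of $L$ are therefore positive, and
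\[
0=f=\sum_i\big(\lambda_i+\lambda_i^{-1}-2\big)
\]
forces $\lambda_i=1$ for every $i$. The two induced forms thus coincide, so $[\g]$ vanishes on $\ker\nu$ and $[\g]=\nu\odot\omega$. Since $L\fn=\fn$, we have $\omega(\fn)=0$. This is a null shear.

Finally, the factors of $\nu\odot\omega\neq0$ are unique up to scale and order. If $\omega$ is null, it is proportional to $\nu$, since it is orthogonal to $\nu$. Hence $\nu$ is the only null factor.
\end{proof}

\begin{lemma}\label{lemma_shear}
Suppose that at each point of a face either $\g^+=\g^-$ or $\g^+$ is a null shear of $\g^-$. Then the vector field $\xi$ in \eqref{shear}, extended by zero, is smooth on the face, and the metrics are matched by $\psi(u,y)=(u,y+u\,\xi(y))$. Writing $\g^+=\psi^*\tilde\g$ and $\delta\g^+=\psi^*\delta\tilde\g$, we have
\begin{equation}\label{Theta_shear}
\begin{aligned}
\Theta={}&\tfrac12(\delta\tilde\fg+\delta\fg_-):\tau
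+\tfrac12\big(\nabla\nu(\xi,\xi)-\gamma(\nu^\sharp,\xi)\big)(\delta\tilde e-\delta e_-)\\
&-\tfrac12\,\partial_b\big((\delta\tilde e+\delta e_-)\,\xi^b\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The covector $\omega$ in $[\g]=\nu\odot\omega$ depends linearly on $[\g]$, so $\xi$ is smooth by \eqref{xi}. On the face, $T\psi=A:=1+\xi\otimes\nu$, and hence $\tilde\g=\g^-$ there. For a null shear $\tr L=\tr L^{-1}=n+1$, so $f=0$ on the face. The last term of \eqref{Theta} therefore vanishes.

We drop the index $-$ and first let $\g$ and $\tilde\g$ be arbitrary, with $\g^+=\psi^*\tilde\g$. Since $u\circ\psi=u$ and $\det T\psi=1+u\,\partial_b\xi^b+O(u^2)$, on $u=0$ we have
\[
a_+=A^*\tilde a-(\partial_b\xi^b)\,\nu\otimes\nu,\qquad
\fg_+=A^{-1}_*\tilde\fg=\tilde\fg-\xi\odot\tilde\fn+\tilde e\,\xi\otimes\xi .
\]
In particular $\fg_+:\delta a_+=\tilde\fg:\delta\tilde a$. Expanding $B_0$, we find
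\[
B_0(\g,\g^+)-B_0(\g,\tilde\g)=\tilde a(\xi,\fn)+a(\xi,\tilde\fn)+\tfrac12(e\tilde a-\tilde ea)(\xi,\xi)-\tfrac12(e+\tilde e)\,\partial_b\xi^b .
\]
The $uu$ component of $\nabla_\xi\fg=0$ gives $a(\xi,\fn)=-\frac12\xi(e)$, and likewise for $\tilde\g$. The difference is therefore
\[
-\tfrac12\,\partial_b\big((e+\tilde e)\xi^b\big)-(\tilde a-a)(\xi,\tilde\fn-\fn)+\tfrac12(e\tilde a-\tilde ea)(\xi,\xi).
\]

We now vary this expression at the given pair, keeping $\xi$ fixed. There $\tilde\fn=\fn$, $e\,\xi=0$ and $\tilde a-a=\tau$. By \eqref{symbol}, $\tau(\xi,\cdot)=\frac12\gamma(\nu^\sharp,\xi)\,\nu$, and so $\tilde a(\xi,\xi)=a(\xi,\xi)=-\nabla\nu(\xi,\xi)$. This produces the last two terms of \eqref{Theta_shear}. The first term is \eqref{Theta} for the pair $(\g,\tilde\g)$, which has no jump.
\end{proof}

\subsection{Critical points}

\begin{theorem}\label{main}
Let $(\Phi,\g^-,\g^+)$ be any configuration. The following statements are equivalent:
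\begin{itemize}
\item[\bf (i)] The configuration is a critical point of \eqref{action} for arbitrary and independent variations of $\Phi$, $\g^-$ and $\g^+$.
\item[\bf (ii)] The following three conditions hold.
\begin{itemize}
\item[\rm (a)] $Ein(\g^-)\mu(\g^-)=\chi\fT$ on $\N^-$, and $Ein(\g^+)=0$ on $\N^+$.
\item[\rm (b)] $\g^+=\g^-$ on $\Sigma$, except possibly on an open set of regular null points. On this set $\g^+$ is a null shear of $\g^-$ satisfying
\begin{equation}\label{gauge}
\gamma(\nu^\sharp,\xi)=\nabla\nu(\xi,\xi).
\end{equation}
In particular, the first junction condition holds at every regular point, and the metric is continuous at every edge point.
\item[\rm (c)] The second junction condition \eqref{lanczos} holds at every regular point.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(1) \textit{World-tube variation.} By covariance,
\[
\Act(\varphi_\varepsilon\circ\Phi,\g^-_\varepsilon,\g^+_\varepsilon)=\Act(\Phi,\varphi_\varepsilon^*\g^-_\varepsilon,\varphi_\varepsilon^*\g^+_\varepsilon).
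\]
Since the metrics are unconstrained, the right side is an admissible variation at fixed $\Phi$. Thus {\bf (i)} is equivalent to the vanishing of \eqref{variation} for all $\delta\g^\pm$.

(2) \textit{First junction condition.} Assume {\bf (i)}. Variations supported away from $\Sigma$ give (a). The variations $\delta\g^\pm=u\,s^\pm$, supported near a regular point, then give \eqref{alg}. By continuity, \eqref{alg} holds up to the boundary of each face. Lemma \ref{lemma_alg} shows that the jump is zero or a null shear at each point. At an edge point, \eqref{alg} holds for two different hyperplanes, so the jump is zero. This proves (b) except for \eqref{gauge}.

(3) \textit{Remaining variations.} Assume (a), and assume (b) without \eqref{gauge}. By a partition of unity, we may suppose that the variation is supported in a set on which every face has an adapted chart. We apply Lemma \ref{lemma_shear} to each face. The divergence in \eqref{Theta_shear} integrates to zero, because $\xi$ vanishes at edge points. Since $\psi$ fixes the face, $\delta\bar h$ is the tangential part of $\frac12(\delta\tilde\g+\delta\g^-)$. Hence $4\chi\,\delta\Act$ is the sum over the faces of
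\[
\int\Big((\delta\tilde\fg+\delta\fg_-):\tau+\chi\,\fS:(\delta\tilde\g+\delta\g^-)\Big)
+\int\big(\nabla\nu(\xi,\xi)-\gamma(\nu^\sharp,\xi)\big)(\delta\tilde e-\delta e_-).
\]
The first integral depends only on $\delta\tilde\g+\delta\g^-$ and the second only on $\delta\tilde\g-\delta\g^-$. These two tensors are arbitrary and independent near a regular point. Therefore $\delta\Act=0$ for all variations if and only if (c) and \eqref{gauge} hold. Together with step (2), this proves both implications.
\end{proof}

If $\Sigma$ contains no open null piece, condition (b) is just $\g^+=\g^-$ on $\Sigma$. In general, the restrictions in (b) beyond the first junction condition concern only the exterior coordinates.

\begin{corollary}\label{uptogauge}
Let $\Sigma$ be smooth, of any causal character. A configuration satisfies the Einstein equations {\rm (a)} and both junction conditions if and only if $(\Phi,\g^-,\psi_*\g^+)$ is critical for some diffeomorphism $\psi$ of $\N^+$ that fixes $\Sigma$ pointwise.
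\end{corollary}

\begin{proof}
The Einstein equations and the junction conditions are invariant under such diffeomorphisms, which gives one implication. Conversely, the local matching maps have the same derivative along $\Sigma$ on overlaps. By the uniqueness of collars, this derivative is realized by a diffeomorphism $\psi$ of $\N^+$ fixing $\Sigma$. Then $\psi_*\g^+=\g^-$ on $\Sigma$, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}[Equations of motion]\label{motion}
At a critical point with $\g^+=\g^-$ on $\Sigma$, the world-tube is critical for $\Act_{\rm mat}$ with the metrics held fixed. That is,
\begin{equation}\label{balance}
\int_{\N^-}\fT:\pounds_\zeta\g^-+\int_\Sigma\fS:\pounds_\zeta\bar\g=0
\end{equation}
for all compactly supported vector fields $\zeta$. If $\mathcal L_\partial=0$, this means $\operatorname{div}^\nabla\fT=0$ on $\N^-$ and $\fT\nu=0$ on $\Sigma$.
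\end{corollary}

\begin{proof}
Move the world-tube by the flow of $\zeta$, keeping $\g^\pm$ fixed. By the Stokes theorem, the derivative of the bracket in \eqref{action} is
\[
\int_\Sigma\big(\partial_\lambda B^\lambda-[\rho R]\big)\,\nu(\zeta).
\]
Let $\bar\nabla$ be the mean of the two connections. The Ricci tensor is quadratic in the connection, so
\[
[Ric_{\alpha\beta}]=\bar\nabla_\lambda[\Gamma^\lambda_{\alpha\beta}]-\bar\nabla_\beta[\Gamma^\lambda_{\alpha\lambda}].
\]
At a point where $\g^+=\g^-$, the tensors $\bar\nabla\fg_\pm=(\bar\nabla-\nabla^\pm)\fg_\pm$ are opposite, so $\bar\nabla\bar\fg=0$. Also $f^2$ and its differential vanish there. Hence $\partial_\lambda B^\lambda=[\rho R]$ on $\Sigma$. The gravitational part of the variation thus vanishes, and therefore so does the matter part. By covariance, the latter is half the left side of \eqref{balance}.
\end{proof}

Near a point where a null shear is present, the corollary applies to the pair $(\g^-,\tilde\g)$. The equations of motion are thus obtained without any formula for the variation of extrinsic curvature.

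\subsection{Bodies of finite perimeter}

The integrand $B^\lambda\nu_\lambda$ is linear in $\nu$ and contains no derivative of $\nu$. The action is therefore defined whenever $\N^-$ is a set of locally finite perimeter, with $\g^\pm$ smooth near $\overline{\N^\pm}$ and $\Sigma$ the reduced boundary. We use two standard facts, see \cite[Ch.~5]{EvGa2015}. The Gauss-Green formula holds for such sets. At every point of $\Sigma$, the rescaled Gauss-Green measures converge weakly to that of a half-space.

\begin{proposition}\label{rough}
Let $\N^-$ have locally finite perimeter and let $\mathcal L_\partial=0$. At a critical point, $[\g]$ is zero or a null shear at every point of $\Sigma$. If the non-null points of $\g^-$ are dense in $\Sigma$, then a configuration is critical if and only if {\rm (a)} holds almost everywhere, $\g^+=\g^-$ on $\Sigma$, and $\tau=[a]=0$ almost everywhere on $\Sigma$.
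\end{proposition}

\begin{proof}
Formulas \eqref{variation} and \eqref{Theta} remain valid, with $a=\nu_\lambda\Gamma^\lambda-\frac12\nu\odot d\log\rho$, and so does step (1) of the proof of Theorem \ref{main}. Center a chart at a point of $\Sigma$ with conormal $\nu$. Take $\delta\g^\pm=\nu(x)\,\phi(x/r)\,s^\pm$, with $\phi$ a bump function and $s^\pm$ constant. Divide \eqref{variation} by $r^n$ and let $r\to0$. Only the terms containing a derivative of $\delta\g^\pm$ survive, and they give \eqref{alg}. Lemma \ref{lemma_alg} proves the first claim.

If the non-null points are dense, then $[\g]=0$ on $\Sigma$ by continuity. When $[\g]=0$ we have $\Theta=\delta\bar\fg:[a]$. The bulk and surface measures in \eqref{variation} are mutually singular, so the variation vanishes exactly when each coefficient does.
\end{proof}

The density hypothesis holds for every world-tube $\Phi((a,b)\times\mathcal B)$ with timelike world-lines and $\mathcal B$ of finite perimeter, since its interface is timelike.

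\section{Independence of the exterior coordinates}

In this section we examine property {\bf (C)}. We show that it can be achieved for nondegenerate interfaces, and that null points obstruct it. The interface is smooth throughout.

\subsection{Nondegenerate interfaces}

The following action is obtained from that of \cite{Mu2002} by replacing the multiplier with a mean momentum, in the manner of \cite{Ni1971}.

\begin{proposition}\label{nondeg}
Consider configurations for which $\Sigma$ is timelike for both metrics, or spacelike for both. In \eqref{action}, replace $B^\lambda\nu_\lambda$ by
\begin{equation}\label{bnd}
-2\epsilon\,[k\mu(h)]-\bar\pi:[h].
\end{equation}
Then the critical points are exactly the configurations satisfying {\rm (a)}, $[h]=0$ and $[\pi]=-\chi\fS$.
\end{proposition}

\begin{proof}
As before, it suffices to vary the metrics. By \eqref{GHY}, the interface term in \eqref{variation} becomes
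\[
\int_\Sigma\big([\pi]+\chi\fS\big):\delta\bar h-[h]:\delta\bar\pi .
\]
Variations $\delta\g^-=u\,s$ leave $h^\pm$ fixed and change $K^-$ arbitrarily. The map $K\mapsto K-kh$ is invertible for $n\geq2$, so they force $[h]=0$. The remaining variations give $[\pi]=-\chi\fS$. The converse is immediate.
\end{proof}

On pairs with $[h]=0$, expression \eqref{bnd} gives the two GHY terms. Proposition \ref{nondeg} thus yields the equations of \cite{GB2022} in any exterior coordinates, with no constraint on the trial metrics.

\subsection{The obstruction at null points}

A \textit{natural interface Lagrangian} is a smooth function $b$ of finitely many derivatives of the components of $\g^-$ and $\g^+$ in an adapted chart. It is defined on an open set of jets, and both this set and the density $b\,|d^ny|$ are required to be invariant under changes of adapted chart. This allows a dependence of any finite order on the shape of $\Sigma$. We put
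\[
\Act_b=\int_{\N^-}R(\g^-)\mu(\g^-)+\int_{\N^+}R(\g^+)\mu(\g^+)+\int_\Sigma b .
\]
Let $\eta$ be the Minkowski metric. We call $b$ \textit{regular at null points} if its domain contains the jet of $(\eta,\eta)$ along a null hyperplane. The Lagrangian $B^\lambda\nu_\lambda$ is regular at null points, while \eqref{bnd} is not.

A \textit{flat matched pair} is a pair $(\eta,\psi^*\eta)$ along a timelike hypersurface $\Sigma$, where $\psi$ is a local diffeomorphism that fixes $\Sigma$ pointwise and preserves its sides. It describes Minkowski space with different coordinates on the two sides, so it solves the vacuum junction problem.

\begin{theorem}\label{nogo}
Let $n\geq3$, and let $b$ be a natural interface Lagrangian that is regular at null points.
\begin{itemize}
\item[\bf (1)] Some flat matched pair in the domain of $b$ is not a critical point of $\Act_b$.
\item[\bf (2)] Write $\eta=-2\,du\,dv+|dx|^2$ and $\Sigma=\{u=0\}$. If $(\eta,\eta)$ is critical for $\Act_b$, then so is $(\eta,\eta+c\,du^2)$ for every $c\in\mathbb R$.
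\end{itemize}
\end{theorem}

The proof of {\bf (1)} has two parts. Regularity at null points forces the relevant part of $b$ to be linear in the conormal. We then show that a Lagrangian of this form cannot treat planes and cylinders correctly at the same time.

\begin{lemma}\label{linear}
Let $b$ be natural, regular at null points, and linear in the first derivatives of the metrics, with no higher derivatives. Put $\g^-=\eta$ and $\g^+=\eta+\kappa$ in Cartesian coordinates. On timelike hypersurfaces, up to terms whose coefficients vanish to infinite order at $\kappa=0$,
\[
b=\nu_\lambda P^\lambda,\qquad P^\lambda=F^{\lambda\sigma\alpha\beta}(\kappa)\,\partial_\sigma\kappa_{\alpha\beta},
\]
where $F$ is a formal power series in $\kappa$ that is equivariant under $O(1,n)$ and independent of $\nu$.
\end{lemma}

\begin{proof}
In an adapted chart that is Cartesian to first order at a point, and in which $\Sigma$ is straightened by writing it as a graph, the first derivatives of $\g^\pm$ are linear in $\partial\kappa$ and in the tangential part $U$ of $\nabla\nu$. Hence
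\[
b=\hat F(\kappa,\nu)\cdot\partial\kappa+\hat G(\kappa,\nu):U,\qquad \hat G\nu=0 .
\]
By naturality, $\hat F$ and $\hat G$ are $O(1,n)$-equivariant, and they are positively homogeneous in $\nu$ of degrees one and zero.

Consider one of their Taylor coefficients at $\kappa=0$, as a function of $\nu$. For a unit spacelike $\nu$, it is a tensor invariant under the stabilizer $O(1,n-1)$. By the first fundamental theorem for orthogonal groups (\cite{We1939}), it is a linear combination of tensor products of $\nu$ and $\eta$. Its number of indices is odd for $\hat F$ and even for $\hat G$. On spacelike covectors it therefore equals $Q(\nu)/(|\nu|^2)^j$, with $Q$ polynomial and $j\geq0$.

Choose $j$ minimal. Regularity and equivariance imply that the coefficient is bounded near every nonzero null covector. If $j>0$, then $Q$ vanishes on the null cone and is divisible by $|\nu|^2$, contradicting minimality. So the coefficient is a polynomial in $\nu$. By homogeneity, the coefficients of $\hat F$ are linear in $\nu$ and those of $\hat G$ are constant. The latter vanish, since $\hat G\nu=0$ for all spacelike $\nu$.
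\end{proof}

\noindent\textbf{Proof of Theorem \ref{nogo} (1).} Suppose that every flat matched pair in the domain of $b$ is critical.

\medskip
\noindent\textit{Step 1: reduction to first order.} Let $b_\lambda$ be obtained from $b$ by multiplying each derivative of order $j$ by $\lambda^j$. This amounts to replacing the components $\g^\pm(x)$ by $\g^\pm(\lambda x)$. The substitution is compatible with changes of chart and preserves flat matched pairs. In particular, each $b_\lambda$ is natural.

All timelike hyperplanes are Lorentz equivalent, and some are close to a null one. The domain of $b$ therefore contains the jet of $(\eta,\eta)$ along each of them. For a flat matched pair with small jump, and for small $\lambda>0$, criticality of the rescaled pair gives
\[
\int_\Sigma\Big(\delta b_\lambda+\lambda\,(\fg_-:\delta a_--\fg_+:\delta a_+)\Big)=0 .
\]
Differentiating at $\lambda=0$ shows that the pair is critical for $\dot b=\partial_\lambda b_\lambda|_{\lambda=0}$. This Lagrangian is natural, regular at null points, and linear in first derivatives.

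\medskip
\noindent\textit{Step 2: comparison with a model.} For $\g^+$ close to $\g^-$, let $\g_t=(1-t)\g^-+t\g^+$ and
\[
b_*=\int_0^1\fg_t:\partial_ta(\g_t)\,dt .
\]
This Lagrangian has the same three properties as $\dot b$. On a timelike hypersurface, \eqref{GHY} gives
\[
b_*=-2[k\mu(h)]-\Big(\int_0^1\pi_t\,dt\Big):[h]+\text{a divergence}.
\]
Put $b'=\dot b-b_*$. At a flat matched pair we have $[h]=0$ and $\pi^+=\pi^-=:\pi$. Varying $\g^+$ only, and using \eqref{GHY} again, we obtain
\begin{equation}\label{defect}
\delta\int_\Sigma b'=\int_\Sigma\Big(\int_0^1\pi_t\,dt-\pi\Big):\delta h^+ .
\end{equation}

Let $N_t$ be the lapse of $\g_t$ relative to the $\eta$-distance from $\Sigma$, and let $N=N_1$. Along $\Sigma$ the induced metric is independent of $t$, while the shift and the first derivatives of $\g_t$ are affine in $t$. Thus $N_t\pi_t$ is affine in $t$, and
\begin{equation}\label{pit}
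\pi_t=\frac{1-t+tN}{N_t}\,\pi .
\end{equation}

\medskip
\noindent\textit{Step 3: the coefficients of $b'$.} By Lemma \ref{linear}, $b'=\nu_\lambda P^\lambda$. From now on, all identities are understood as identities of Taylor series at $\kappa=0$. We use tensors $\kappa$ that involve only three spatial directions. Take an orthonormal frame $E_1,E_2,E_3$ in which $\kappa=\operatorname{diag}(\kappa_1,\kappa_2,\kappa_3)$ at a given point. Equivariance under the reflections of the axes gives
\[
P^i=\sum_j p_{ij}\,\nabla_i\kappa_{jj}+\sum_{j\neq i}q_{ij}\,\nabla_j\kappa_{ij},
\]
where $p_{ij}$ and $q_{ij}$ are power series in $(\kappa_1,\kappa_2,\kappa_3)$, equivariant under permutations of the indices. We write $D_j=\partial/\partial\kappa_j$.

We test \eqref{defect} on
\[
\eta=dr^2+(1+\sigma r)^2dy^2+dz^2+\eta',\qquad \Sigma=\{r=0\},\qquad \psi(r,y,z)=(Nr,\,y,\,z+Vr).
\]
Here $\eta'$ is the Minkowski metric in the remaining variables, $N$ and $V$ are functions on $\Sigma$, and $\sigma=0$ (a plane) or $\sigma=1$ (a cylinder). On $\Sigma$,
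\[
\kappa=(N^2+V^2-1)\,dr\otimes dr+V\,dr\odot dz .
\]
Choose an eigenframe with $E_2=\partial_y$, and write $\nu=cE_1+sE_3$. Then $\kappa_2=0$ and $\kappa_1s^2+\kappa_3c^2=0$. Every small pair $(\kappa_1,\kappa_3)$ with $\kappa_1\kappa_3<0$ occurs in this way.

The right side of \eqref{defect} contains no normal derivative of $\delta\kappa$. The coefficient of $\nabla_r\kappa$ in $b'$ therefore vanishes at these pairs. Its $22$ component gives
\begin{equation}\label{rel1}
c^2p_{12}+s^2p_{32}=0 .
\end{equation}

Next let $\sigma=1$, and regard $b'$ as a Lagrangian for the functions $N$ and $V$. Their variations do not change $h^+$, so its Euler-Lagrange expression vanishes by \eqref{defect}. The Lagrangian is invariant under translations of the coordinates of $\Sigma$. At constant $(N,V)$, its Euler-Lagrange expression is thus the gradient of the function $b'(N,V)$. It follows that $b'(N,V)=b'(1,0)=0$. For constant $(N,V)$ we have $\nabla_z\kappa=0$, the normal derivative does not contribute, and $\nabla_2\kappa_{i2}=\kappa_i\nu_i$ for $i=1,3$. Hence
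\begin{equation}\label{rel2}
c^2\kappa_1q_{12}+s^2\kappa_3q_{32}=0 .
\end{equation}

Eliminating $c$ and $s$ from \eqref{rel1} and \eqref{rel2} gives $\kappa_1p_{12}=\kappa_3p_{32}$ and $\kappa_1^2q_{12}=\kappa_3^2q_{32}$ on $\kappa_2=0$. Using also the symmetry between the indices $2$ and $3$, we obtain at $(\kappa_1,\kappa_2,\kappa_3)=(x,0,0)$
\begin{equation}\label{rel3}
p_{12}=0,\qquad D_3p_{12}=D_2p_{13}=\frac{p_{32}}{x},\qquad D_3q_{12}=D_2q_{13}=0 .
\end{equation}

\medskip
\noindent\textit{Step 4: the plane and the cylinder.} Let $N$ be constant and put $x=N^2-1$. In both tests below, the Euler-Lagrange expression can be computed with variations that share the translational symmetries of the pair.

First take $\sigma=0$ and $V=V(z)$. Then $\pi=0$, so the right side of \eqref{defect} vanishes by \eqref{pit}. To first order in $V$, the eigenframe is rotated through the angle $V/x$, and the only nonzero derivatives of $\kappa$ are $\partial_r\kappa_{zz}=2V'$ and $\partial_z\kappa_{rz}=V'$. Varying $\kappa_{yy}$ by $\phi(z)$ and using \eqref{rel3}, we find to this order
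\[
\delta b'=(p_{12}-p_{32})\frac Vx\,\phi'+\big(2D_2p_{13}+D_2q_{13}\big)V'\phi=\frac{p_{32}}x\,\big(2V'\phi-V\phi'\big).
\]
The Euler-Lagrange expression is $3V'p_{32}/x$. Hence $p_{32}(x,0,0)=0$, and all the quantities in \eqref{rel3} vanish.

Now take $\sigma=1$ and $V=0$. The only nonzero derivatives of $\kappa$ are $\nabla_1\kappa_{22}=2(N-1)$ and $\nabla_2\kappa_{12}=x$. The coefficient of $\delta\kappa_{zz}$ on the left side of \eqref{defect} is therefore
\[
2(N-1)\,D_3p_{12}+x\,D_3q_{12}=0 .
\]
On the right side, $\pi^{zz}=-1$ and $N_t^2=1-t+tN^2$. By \eqref{pit}, the same coefficient is
\[
1-\int_0^1\frac{1-t+tN}{\sqrt{1-t+tN^2}}\,dt=\frac{(N-1)^2}{12}+O\big((N-1)^3\big).
\]
This is a contradiction. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{nogo} (2).} The pair $(\eta,\eta+c\,du^2)$ is flat and has constant components. After tangential integration by parts, the first variation is a finite sum of terms
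\[
E(c)\int_\Sigma\partial_u^j\,\delta\g^\pm_{\alpha\beta}\,dv\,dx,
\]
where each $E$ is smooth near $c=0$ and $E(0)=0$. The boost $(u,v)\mapsto(\lambda u,v/\lambda)$ preserves $\eta$ and $\Sigma$ and replaces $c$ by $\lambda^2c$. In particular, the pair lies in the domain of $b$ for every $c$. Let $l\leq2$ be the number of indices $v$ minus the number of indices $u$ among $\alpha,\beta$. Naturality gives
\[
E(c)=\lambda^{j-l+1}E(\lambda^2c)=O(\lambda^{j-l+3})\qquad\text{as }\lambda\to0 .
\]
Since $j-l+3\geq1$, we conclude that $E(c)=0$. \hfill$\blacksquare$

\begin{remark}[Double covariance]
Suppose that $\Act_b$ is invariant under diffeomorphisms acting on one side only and fixing $\Sigma$, and that $(\eta,\eta)$ is critical along every hypersurface in the domain of $b$. Then the flat matched pairs used above are critical. By Theorem \ref{nogo}, $b$ cannot be regular at null points.
\end{remark}

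\section{Examples}\label{examples}

We illustrate the theorem on a timelike and a null interface, and we show why the last term of \eqref{B} is needed.

\paragraph{Fluids with surface tension.} Take for $\mathcal L$ the perfect fluid Lagrangian of \cite[\S6.1]{GB2022}, with pressure $p$, and let $\mathcal L_\partial=-\sigma\mu(\bar h)$ with $\sigma$ constant. Then $\fS=-\sigma h^{-1}\mu(h)$. On the timelike boundary, Theorem \ref{main} and the normal component of \eqref{balance} give
\[
[\g]=0,\qquad [K]=-\frac{\chi\sigma}{n-1}\,h,\qquad p=\sigma\bar k .
\]
The last relation is the relativistic Young-Laplace law. For $\sigma=0$ we recover $[K]=0$ and $p=0$.

\paragraph{Null shells and impulsive waves.} Let $n=3$, $\Sigma=\{u=0\}$, $\mathcal L=0$, and
\[
\g^-=-2\,du\,dv+dx^2+dy^2,\qquad \g^+=-2\,du\,dv+(1+c_1u)^2dx^2+(1+c_2u)^2dy^2
\]
near $\Sigma$. Both metrics are flat, and $\tau=-(c_1+c_2)\,du^2$. With $\Phi$ the identity, take $\mathcal L_\partial=\frac12\varrho\,\bar h(\partial_v,\partial_v)$, so that $\fS=\varrho\,\partial_v\otimes\partial_v$. The configuration is critical exactly when $\chi\varrho=-(c_1+c_2)$. For $c_2=-c_1\neq0$ it is an impulsive gravitational wave with no matter, so the principle does not force the metric to be $C^1$.

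\paragraph{The role of the nonlinear term.} Keep the same $\g^-$, remove the matter, and take
\[
\g^+=-2\,du\,dv+c\,dx^2+c^{-1}dy^2,\qquad c>0,\ c\neq1 .
\]
Then $[h]\neq0$. However, $[a]=0$, and $[\fg]:\delta\bar a$ contains only tangential derivatives with constant coefficients. This pair would therefore be critical if the last term of \eqref{B} were omitted. Here $f=2(c+c^{-1}-2)>0$, and step (1) of the proof of Lemma \ref{lemma_alg} excludes it.

\section{Conclusion}

We have shown that both junction conditions follow from an unconstrained, purely metric Hamilton principle, for interfaces of any causal character, with corners and surface matter. The metric of a critical point is continuous, except for coordinate shears on open null pieces, and every solution with a smooth interface is obtained after a change of exterior coordinates. In dimension at least four, no natural interface Lagrangian that is regular at null points can dispense with this change of coordinates or exclude all such shears.

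One case is only partly covered. For an interface that is merely of finite perimeter and contains an open null piece, Proposition \ref{rough} gives the pointwise form of the first junction condition, but we have not derived the second.

{\footnotesize
\begin{thebibliography}{99}

\bibitem[Barrab\`es and Israel(1991)]{BaIs1991} Barrab\`es, C. and W. Israel [1991], Thin shells in general relativity and cosmology: the lightlike limit, \textit{Phys. Rev. D} \textbf{43}, 1129.

\bibitem[Darmois(1927)]{Da1927} Darmois, G. [1927], \textit{Les \'equations de la gravitation einsteinienne}, M\'emorial des Sciences Math\'ematiques \textbf{25}.

\bibitem[Evans and Gariepy(2015)]{EvGa2015} Evans, L. C. and R. F. Gariepy [2015], \textit{Measure Theory and Fine Properties of Functions}, revised edition, CRC Press.

\bibitem[Gay-Balmaz(2022)]{GB2022} Gay-Balmaz, F. [2022], General relativistic Lagrangian continuum theories. Part I: reduced variational principles and junction conditions for hydrodynamics and elasticity, arXiv:2202.06560.

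\bibitem[Gay-Balmaz(2025)]{GB2025} Gay-Balmaz, F. [2025], General relativistic Lagrangian continuum theories. Part II: electromagnetic fluids and solids with junction conditions, arXiv:2511.18383.

\bibitem[Gravanis and Willison(2004)]{GrWi2004} Gravanis, E. and S. Willison [2004], Intersecting hypersurfaces in dimensionally continued topological density gravitation, arXiv:hep-th/0306220.

\bibitem[H\'aj\'i\v cek and Kijowski(1998)]{HaKi1998} H\'aj\'i\v cek, P. and J. Kijowski [1998], Lagrangian and Hamiltonian formalism for discontinuous fluid and gravitational field, arXiv:gr-qc/9707020.

\bibitem[Israel(1966)]{Is1966} Israel, W. [1966], Singular hypersurfaces and thin shells in general relativity, \textit{Nuovo Cimento B} \textbf{44}, 1.

\bibitem[Jezierski, Kijowski, and Czuchry(2002)]{JeKiCz2002} Jezierski, J., J. Kijowski, and E. Czuchry [2002], Dynamics of a self-gravitating lightlike matter shell: a gauge-invariant Lagrangian and Hamiltonian description, \textit{Phys. Rev. D} \textbf{65}, 064036.

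\bibitem[Katz(1985)]{Ka1985} Katz, J. [1985], A note on Komar's anomalous factor, \textit{Class. Quantum Grav.} \textbf{2}, 423.

\bibitem[Mars and Senovilla(1993)]{MaSe1993} Mars, M. and J. M. M. Senovilla [1993], Geometry of general hypersurfaces in spacetime: junction conditions, \textit{Class. Quantum Grav.} \textbf{10}, 1865.

\bibitem[Mars, Senovilla, and Vera(2007)]{MaSeVe2007} Mars, M., J. M. M. Senovilla, and R. Vera [2007], Lorentzian and signature changing branes, arXiv:0705.3380.

\bibitem[Mukohyama(2002)]{Mu2002} Mukohyama, S. [2002], Doubly covariant action principle of singular hypersurfaces in general relativity and scalar-tensor theories, arXiv:gr-qc/0108048.

\bibitem[Nitsche(1971)]{Ni1971} Nitsche, J. [1971], \"Uber ein Variationsprinzip zur L\"osung von Dirichlet-Problemen bei Verwendung von Teilr\"aumen, die keinen Randbedingungen unterworfen sind, \textit{Abh. Math. Sem. Univ. Hamburg} \textbf{36}, 9.

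\bibitem[Parattu, Chakraborty, and Padmanabhan(2016)]{PaChPa2016} Parattu, K., S. Chakraborty, and T. Padmanabhan [2016], Variational principle for gravity with null and non-null boundaries: a unified boundary counter-term, arXiv:1602.07546.

\bibitem[Racsk\'o(2022)]{Ra2022} Racsk\'o, B. [2022], Variational formalism for generic shells in general relativity, arXiv:2203.03049.

\bibitem[Silva, Carvalho, and Garcia(2026)]{SiCaGa2026} Silva, J. A., F. C. Carvalho, and A. R. G. Garcia [2026], Generalized junction conditions for discontinuous metrics, arXiv:2601.07936.

\bibitem[Wainwright and Williams(2004)]{WaWi2004} Wainwright, C. and R. M. Williams [2004], Area Regge calculus and discontinuous metrics, arXiv:gr-qc/0405031.

\bibitem[Weyl(1939)]{We1939} Weyl, H. [1939], \textit{The Classical Groups}, Princeton University Press.

\end{thebibliography}
}

\end{document}
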